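\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\tr{\mathop{\rm tr}\nolimits}
\def\av{\mathop{\rm Av}\nolimits}
\def\E{{\bf E}}
\begin{document}
\begin{center}
{\Large \bf On the Hodge bundles of complex hyperbolic manifolds}
\\ {\Large \bf of large dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
For a weight one variation of Hodge structure of rank $N$ on a complex hyperbolic $n$-manifold of finite volume, we show that the squares of the Lyapunov exponents have sum at most $86 N \log N/n$. This is sharp up to the constant. We deduce that the Arakelov inequality can be nearly attained by a family of abelian varieties only when their dimension is exponential in $n$. For a manifold with cusps, arithmetic or not, the result applies to every Galois conjugate of the holonomy.
\end{abstract}

\bigskip
{\bf MSC Numbers:} 32Q45, 14D07, 22E40

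\section{Introduction}

The algebro-geometric bounds for the number of cusps of a complex hyperbolic manifold, due to Hwang [10] and Bakker--Tsimerman [2], start from the fact that the volume is the degree of a Hodge bundle. A non-arithmetic manifold carries further Hodge bundles, which come from the Galois conjugates of its holonomy [3]. Their degrees and Lyapunov exponents measure the failure of arithmeticity [11]. Little is known about them in dimensions above three, where the existence of non-arithmetic lattices is a basic open question. We ask how large a Hodge bundle can be in terms of the volume.

Let $X=\Gamma\backslash{\bf B}^n$, $n\geq 2$, have finite volume. Passing to a finite cover changes none of the invariants below, so we take $\Gamma\subset SU(n,1)$ neat. Let $L$ be the log canonical bundle of the toroidal compactification, so that $L^n$ is proportional to the volume. Let $V$ be a polarized complex variation of Hodge structure of weight one on $X$, with Hodge numbers $p,q\geq 1$. Put $N=p+q$ and $r=\min(p,q)$. Over the geodesic flow, $V$ has Lyapunov exponents
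$$1\geq\lambda_1\geq\cdots\geq\lambda_r\geq 0,$$
together with their negatives and $N-2r$ zeros. We normalize so that the uniformizing variation has $\lambda_1=1$. The known bound is the Arakelov inequality of Viehweg and Zuo, which we state together with the formula of Kappes and M\"oller.

\medskip
{\bf Theorem 1 ([11, Theorem 1.1], [18]; see also [6])} {\it Suppose that $V$ has unipotent monodromy at the boundary, and let $H$ be its extended Hodge bundle. Then
$$\lambda_1+\cdots+\lambda_r=(n+1)\frac{c_1(H)\cdot L^{n-1}}{L^n}\leq\frac{n+1}{n}\cdot\frac{pq}{p+q}.$$}

The sum is the normalized Toledo invariant, and the Milnor--Wood inequality [5] bounds it by $r$. Neither bound tends to zero when $n$ grows. Our main result says that the exponents are in fact governed by the number
$$K:=\frac{N\log N}{n}.$$

\medskip
{\bf Theorem 2} {\it For every $X$ and every $V$ as above, with no condition on the monodromy,
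$$\lambda_1^2+\cdots+\lambda_r^2\leq 86\,K$$
and
$$\lambda_1+\cdots+\lambda_k\leq 210\,k^{1/3}K^{2/3}\qquad(1\leq k\leq r).$$}

Both inequalities are attained up to the constants. Indeed, let $n=2j-1$ and let $V$ be the $j$-th exterior power of the uniformizing variation. Then $N=\binom{2j}{j}\leq 2^n$, and the exponent $1$ occurs $\binom{2j-2}{j-1}>N/4>K/3$ times. In particular the logarithm cannot be removed.

For a family of $g$-dimensional abelian varieties over $X$, Theorem 1 bounds the sum of the exponents by about $g/2$. Theorem 2 bounds it by
$$340\,g\left(\frac{\log 2g}{n}\right)^{2/3}.$$
So a family that reaches a fixed fraction of the Arakelov bound has $g$ exponentially large in $n$. Similarly, Koziarz and Maubon [12] showed that maximal representations of uniform lattices satisfy $\max(p,q)\geq rn$. For variations of weight one, Theorem 2 gives a stable form of this: if the exponents have sum at least $\varepsilon r$, then $N\log N\geq\varepsilon^2rn/86$.

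Now we return to manifolds with cusps. For an automorphism $\sigma$ of the field ${\bf C}$, let $V^\sigma$ be the local system obtained by applying $\sigma$ to the matrices of $\Gamma$.

\medskip
{\bf Theorem 3} {\it If $X$ has a cusp, then every $V^\sigma$ underlies a variation of weight one. Its exponents and its Hodge bundle $H^\sigma$ satisfy
$$\sum\lambda_i^2\leq 129\log(n+1),\qquad
(n+1)\frac{c_1(H^\sigma)\cdot L^{n-1}}{L^n}\leq 280\,n^{1/3}\log^{2/3}(n+1).$$}

Both left hand sides equal $1$ when $\Gamma$ is arithmetic, and Theorem 1 allows them to be about $n/4$. Thus a Galois conjugate, whatever its signature, has only $O(\log n)$ exponents above any fixed positive number.

We do not prove that $\Gamma$ is arithmetic for large $n$, and we obtain no new lower bound for the volume itself. We also expect that $\sum\lambda_i=O(K)$, but have not been able to remove the factor $(k/K)^{1/3}$.

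\medskip
The proof has two ingredients. The first is an integral identity of degree six in the differential of the period map. It is in the spirit of Siu's formula [17], and its coefficients do not depend on $n$. It forces the partial derivatives of the period map to satisfy approximate anticommutation relations. The second is an entropy inequality, which shows that such relations require matrices of exponential size. Statements of this kind are known for other relations, see [14]. Our argument uses the equation of continuous quantum measurement [4], in the way that stochastic localization is used in [7].

\section{Results from Hodge theory}

Here we fix notation and collect what is needed about period maps. For a matrix $Y$, we write $\|Y\|$ for the operator norm and $|Y|$ for the norm of the inner product $\langle Y,Y'\rangle=\tr YY'^*$. The mean value of a function on $X$ is denoted by $\av$.

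A variation $V$ as above amounts to a representation $\Gamma\to U(p,q)$ and an equivariant holomorphic map
$$f:{\bf B}^n\longrightarrow D=\{Z\in{\bf C}^{p\times q}:\|Z\|<1\}.$$
The point $Z$ stands for the subspace $\{(Z\beta,\beta)\}$ of ${\bf C}^p\oplus{\bf C}^q$, which is negative for the form $|\alpha|^2-|\beta|^2$. Changing the sign of the form on this subspace gives the Hodge metric. We use the K\"ahler potentials $-\log(1-|z|^2)$ and $-\log\det(1-ZZ^*)$. On the ball, the first is $2\log\cosh t$ at distance $t$ from the origin. Put $\Delta=\sum_a\nabla_a\nabla_{\bar a}$ in a unitary frame.

To compute at a point $x$, we move $x$ and $f(x)$ to the origins by automorphisms. Then $\theta_a=\partial_af(0)$, $1\leq a\leq n$, are $p\times q$ matrices. Define
$$M=\sum_a\theta_a\theta_a^*,\qquad M'=\sum_a\theta_a^*\theta_a,\qquad
J_{abc}=\theta_a\theta_b^*\theta_c+\theta_c\theta_b^*\theta_a .$$
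The eigenvalues $m_1\geq m_2\geq\cdots$ of $M$, the eigenvalues $m'_1\geq m'_2\geq\cdots$ of $M'$, and $|J|^2=\sum|J_{abc}|^2$ are well-defined functions on $X$. The Schwarz lemma gives
\begin{equation}\label{schwarz}
\Big\|\sum_a\xi_a\theta_a\Big\|\leq|\xi|\quad(\xi\in{\bf C}^n),\qquad\mbox{hence}\qquad\|M\|,\|M'\|\leq n.
\end{equation}

The following is a consequence of the method of Forni [8], which was carried over to ball quotients in [11]. We include the proof.

\medskip
{\bf Proposition 1} {\it For $1\leq k\leq r$,
$$\lambda_1+\cdots+\lambda_k\leq\frac1n\av\sum_{i=1}^k(m_i+m'_i).$$}

{\it Proof of Proposition 1}. Let $W\subset{\bf C}^p\oplus{\bf C}^q$ be an isotropic $k$-plane. Let $u_W(x)$ be the logarithm of the Gram determinant of a fixed basis of $W$ for the Hodge metric at $f(x)$. After normalizing at $x$, choose the basis to be the columns of $\binom{\alpha}{\beta}$ with $\alpha^*\alpha=\beta^*\beta=1$. Up to an additive constant, $u_W$ is the pull-back of
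$$\log\det\big[(\alpha-Z\beta)^*(1-ZZ^*)^{-1}(\alpha-Z\beta)\big].$$
The terms of type $(1,1)$ in this function at $Z=0$ are $|\alpha^*Z|^2+|Z\beta|^2-|\alpha^*Z\beta|^2$. So, at every point and for every $W$,
$$\Delta u_W\leq\tr\alpha^*M\alpha+\tr\beta^*M'\beta\leq\phi:=\sum_{i=1}^k(m_i+m'_i).$$

By Green's formula, the mean of $u_W-u_W(x)$ over the sphere of radius $t$ about $x$ is the integral of $\Delta u_W$ against a non-negative radial kernel. Applying the same formula to the potential of the ball shows that this kernel has mass $\frac2n\log\cosh t$. Now average over $W$, using the probability measure invariant under the stabilizer of $f(x)$, and then over $x\in X$. The result $I(t)$ satisfies
$$I(t)\leq\frac2n\log\cosh t\cdot\av\phi.$$

Let $g_t\in U(p,q)$ be the flat transport along a geodesic of length $t$ from $x$, written in unitary frames. The increment of $u_W$ along this geodesic is $2\log|(\wedge^kg_t)w|$, where $w$ is a unit vector in $\wedge^kW$. By the Cartan decomposition, $\wedge^kg_t$ attains its norm at a unit vector $w_0$ of the same kind. Hence
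$$|(\wedge^kg_t)w|\geq\|\wedge^kg_t\|\,|\langle w,w_0\rangle|.$$
The mean of $\log|\langle w,w_0\rangle|$ over $W$ does not depend on $w_0$. It is finite, since $|\langle w,w_0\rangle|^2$ is a non-zero real analytic function on a connected compact manifold. Finally, the mean of $t^{-1}\log\|\wedge^kg_t\|$ over the unit tangent bundle tends to $\lambda_1+\cdots+\lambda_k$. Dividing by $2t$ and letting $t\to\infty$ proves the proposition. $\Box$

\medskip
The next two results are used only for Theorem 3. The first follows from the rigidity of $\Gamma$, which is inherited by its Galois conjugates, and from the work of Simpson [16] and Mochizuki [13].

\medskip
{\bf Proposition 2 [3, Theorem 1.3.1 and its proof]} {\it Each $V^\sigma$ underlies a polarized complex variation of Hodge structure.}

\medskip
{\bf Proposition 3 [15, Theorems 4.12 and 6.16]} {\it Let $F(z,\tau)$ be the Hodge filtration of a polarized variation on $\{{\rm Im}\,\tau>|z|^2\}\subset{\bf C}^{n-1}\times{\bf C}$, with $F(z,\tau+1)=e^TF(z,\tau)$ and $T$ nilpotent. Then
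$$F(z)=\lim_{{\rm Im}\,\tau\to\infty}e^{-\tau T}F(z,\tau)$$
exists, is holomorphic in $z$, and satisfies Griffiths transversality. With the weight filtration of $T$, it forms a mixed Hodge structure in which $T$ has type $(-1,-1)$ and the primitive graded pieces are polarized.}

\medskip
The integral structure in [15] serves only to make the monodromy quasi-unipotent. A complex variation is reduced to a real one by adding its complex conjugate.

\section{Proof of Theorem 2}

We use three lemmas. The first is the integral identity, and the other two are statements about matrices.

\medskip
{\bf Lemma 1} {\it Put $\theta_{ac}=\nabla_a\theta_c$ and
$$G=\sum_a\Big(\big|\sum_b\theta_{ab}\theta_b^*\big|^2+\big|\sum_b\theta_b^*\theta_{ab}\big|^2\Big).$$
Then
$$\av\big(|J|^2+2G\big)=2\av\big(\tr M^2+\tr M'^2\big).$$}

{\it Proof of Lemma 1}. The product $\{Y_1,Y_2,Y_3\}=Y_1Y_2^*Y_3+Y_3Y_2^*Y_1$ on $T_0D$ is equivariant under the isotropy group. It therefore extends to an invariant tensor on the symmetric space $D$, and this tensor is parallel. We have $J_{abc}=\{\theta_a,\theta_b,\theta_c\}$.

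Expanding the potential shows that the Christoffel symbols of $D$ at $Z$ are given by $(Y_1,Y_3)\mapsto\{Y_1,Z,Y_3\}+O(|Z|^3)$. The ball is the case $q=1$. So near the origin
$$\theta_{ac}=\partial_a\partial_cf+\{\partial_af,f,\partial_cf\}-\bar z_a\partial_cf-\bar z_c\partial_af+O(|z|^2).$$
Thus $\theta_{ac}=\theta_{ca}$, and at the origin
\begin{equation}\label{dbar}
\nabla_{\bar b}\theta_a=0,\qquad
\nabla_{\bar b}\theta_{ac}=J_{abc}-\delta_{ab}\theta_c-\delta_{cb}\theta_a.
\end{equation}

The numbers $v_b=\sum_{a,c}\langle J_{abc},\theta_{ac}\rangle$ are the components of a vector field of type $(1,0)$ on $X$. Its divergence is
$$\sum_b\nabla_bv_b=\sum\langle\nabla_bJ_{abc},\theta_{ac}\rangle+\sum\langle J_{abc},\nabla_{\bar b}\theta_{ac}\rangle.$$
The triple product is antilinear in its middle argument, so by (\ref{dbar}) that argument contributes nothing to $\nabla_bJ_{abc}$. By the symmetry in $a$ and $c$, the first sum is
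$$2\sum\tr\big(\theta_{ab}\theta_b^*\theta_c\theta_{ac}^*+\theta_c\theta_b^*\theta_{ab}\theta_{ac}^*\big)=2G.$$
Since $\sum_aJ_{aac}=M\theta_c+\theta_cM'$, the second sum is
$$|J|^2-2\sum_c\langle M\theta_c+\theta_cM',\theta_c\rangle=|J|^2-2\big(\tr M^2+\tr M'^2\big).$$

The Cauchy estimates for the normalized map show that $v$ and its divergence are bounded on $X$. As $X$ is complete and has finite volume, the divergence has integral zero [9]. $\Box$

\medskip
{\bf Lemma 2} {\it Let $F_1,\ldots,F_\ell$ and $B$ be Hermitian $q\times q$ matrices. Assume that
$$\sum_i(\tr F_i\rho)^2\leq\tr B\rho$$
for every positive semidefinite $\rho$ of trace one. Then
$$\sum_i\tr F_i^2\leq\tr B+\kappa\sqrt{2q\log q},\qquad\mbox{where}\quad\kappa^2=\sum_{i,j}\big|[F_i,F_j]\big|^2.$$}

{\it Proof of Lemma 2}. Let $w_1,\ldots,w_\ell$ be independent real Brownian motions, and solve the linear It\^o equation
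$$dY=\sum_iF_iY\,dw_i-\frac12\sum_iF_i^2Y\,dt,\qquad Y(0)=1.$$
The solution is invertible, and its inverse also solves a linear equation. So $Y$ and $Y^{-1}$ have moments of all orders, bounded on bounded time intervals. This justifies taking expectations $\E$ in It\^o's formula below.

Put $P=YY^*$ and $Q=Y^*Y$. Then
$$dQ=2\sum_iY^*F_iY\,dw_i,$$
and for each constant matrix $A$,
$$\E\,YAY^*=e^{-t{\cal L}}A,\qquad{\cal L}A=\frac12\sum_j[F_j,[F_j,A]].$$
In particular $\E P=\E Q=1$. Since ${\cal L}$ is positive semidefinite,
$$\E\big|[F_i,Y]\big|^2=2\langle F_i,(1-e^{-t{\cal L}})F_i\rangle\leq t\sum_j\big|[F_i,F_j]\big|^2.$$

For Hermitian matrices $F$ and $A$, the commutator of $F$ with $(A^2)^{1/2}$ has norm at most $|[F,A]|$, as one sees in an eigenbasis of $A$. Following [1], apply this to $F=F_i\oplus F_i$ and $A=\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$. We get $|[F_i,P^{1/2}]|^2\leq2|[F_i,Y]|^2$, and so
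\begin{equation}\label{skew}
\sum_i\E\big|[F_i,P^{1/2}]\big|^2\leq2t\kappa^2.
\end{equation}

Consider $\Phi(Q)=\tr Q\log Q-(\tr Q)\log\tr Q$. It satisfies $\Phi\leq0$ and $\Phi(1)=-q\log q$. Let $z_1,\ldots,z_q$ be the common eigenvalues of $P$ and $Q$. Let $F$ be Hermitian, with entries $F_{\mu\nu}$ in an eigenbasis of $P$. By the singular value decomposition of $Y$, the second derivative of $\Phi$ at $Q$ in the direction $Y^*FY$ is
$$\sum_{\mu,\nu}|F_{\mu\nu}|^2z_\mu z_\nu\frac{\log z_\mu-\log z_\nu}{z_\mu-z_\nu}-\frac{(\tr FP)^2}{\tr P},$$
where the quotient of differences means $1/z_\mu$ if $z_\mu=z_\nu$. For $x,y>0$,
$$xy\,\frac{\log x-\log y}{x-y}\geq\frac{2xy}{x+y}\geq\frac{x+y}2-(\sqrt x-\sqrt y)^2.$$
So the second derivative is at least
$$\tr F^2P-\big|[F,P^{1/2}]\big|^2-\frac{(\tr FP)^2}{\tr P}.$$

By assumption, $\sum_i(\tr F_iP)^2/\tr P\leq\tr BP$. Put $\delta=\sum_i\tr F_i^2-\tr B$. It\^o's formula, $\E P=1$ and (\ref{skew}) now give
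$$\frac{d}{dt}\E\,\Phi(Q)\geq2\delta-4t\kappa^2.$$
Therefore $q\log q\geq2\delta t-2\kappa^2t^2$ for all $t>0$. Optimizing in $t$ proves the lemma. $\Box$

\medskip
{\bf Lemma 3} {\it Let $\theta_1,\ldots,\theta_n$ be any $p\times q$ matrices with $\|\sum\xi_a\theta_a\|^2\leq s|\xi|^2$ for all $\xi$. Define $M$, $M'$ and $J$ as in Section 2. Then
$$\tr M^2\leq s\tr M+\big(8\|M\|\,q\log q\big)^{1/2}|J|.$$}

{\it Proof of Lemma 3}. Let $h^i$ run over an orthonormal basis of the Hermitian $n\times n$ matrices, and put $F_i=\sum h^i_{ab}\theta_a^*\theta_b$. The $h^i$ are also a unitary basis of all $n\times n$ matrices, so
$$\sum_i\tr F_i^2=\sum_{a,b}|\theta_a^*\theta_b|^2=\tr M^2,\qquad
\kappa^2=\sum_{a,b,c,d}\big|[\theta_a^*\theta_b,\theta_c^*\theta_d]\big|^2.$$
Expanding both sides gives
$$[\theta_a^*\theta_b,\theta_c^*\theta_d]=\theta_a^*J_{bcd}-J_{adc}^*\theta_b.$$
As $\sum_a|\theta_a^*A|^2\leq\|M\||A|^2$ for every $A$, we obtain $\kappa\leq2\|M\|^{1/2}|J|$.

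Let $\rho\geq0$ have trace one. The Hermitian matrix $\gamma=(\tr\theta_a^*\theta_b\rho)_{a,b}$ satisfies $0\leq\gamma\leq s$. Hence
$$\sum_i(\tr F_i\rho)^2=\tr\gamma^2\leq s\tr\gamma=s\tr M'\rho.$$
Apply Lemma 2 with $B=sM'$, noting that $\tr M'=\tr M$. $\Box$

\medskip
{\it Proof of Theorem 2}. Transposing the matrices $\theta_a$ preserves (\ref{schwarz}) and $|J|$, and exchanges the eigenvalues of $M$ and $M'$. So every pointwise estimate for $M$ has a counterpart for $M'$. Put $S=\av(\tr M^2+\tr M'^2)$. By Lemma 1, $\av|J|\leq\sqrt{2S}$. By the Cauchy--Schwarz inequality, $\av(\tr M+\tr M')\leq\sqrt{NS}$. Lemma 3 and (\ref{schwarz}) give
$$S\leq\sqrt{NS}+(8n\log N)^{1/2}(\sqrt p+\sqrt q)\sqrt{2S}.$$
Thus $\sqrt S\leq\sqrt N+(32nN\log N)^{1/2}$. Since $n,N\geq2$, this yields
\begin{equation}\label{S}
S\leq43\,nN\log N,\qquad\av|J|\leq(86\,nN\log N)^{1/2}.
\end{equation}

Put $\mu_i=\av(m_i+m'_i)/n$. Proposition 1 and summation by parts give $\sum\lambda_i^2\leq\sum\lambda_i\mu_i$. Hence
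$$\sum_{i=1}^r\lambda_i^2\leq\sum_{i=1}^r\mu_i^2\leq\frac{2S}{n^2}\leq86\,K,$$
which is the first inequality.

\smallskip
For the second, we apply Lemma 3 after damping the large eigenvalues of $M$. Fix a point of $X$ and $t\geq4$, and put
$$R=(t+M)^{-1},\qquad\hat\theta_a=R^{1/2}\theta_a.$$
For the matrices $\hat\theta_a$ we may take $s=1/t$, and $\hat M=RM$ has norm at most $1$. We claim that
\begin{equation}\label{Jhat}
|\hat J|\leq\tfrac72\,t^{-3/2}|J|.
\end{equation}

Write $C_{ab}=[M,\theta_a\theta_b^*]$. Then $\theta_a\theta_b^*R=R\theta_a\theta_b^*+RC_{ab}R$, and so
$$\hat J_{abc}=R^{1/2}\big(RJ_{abc}+RC_{ab}R\theta_c+RC_{cb}R\theta_a\big).$$
Expanding gives
$$C_{ab}=\sum_d\big(\theta_dJ_{bad}^*-J_{abd}\theta_d^*\big).$$
Regard each sum over $d$ as the product of a block row and a block column. Since $\|R\|\leq1/t$, $\|RM\|\leq1$ and $\|RM^{1/2}\|^2\leq1/(4t)$, we find
\begin{align*}
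\Big(\sum_{a,b,c}|RC_{ab}R\theta_c|^2\Big)^{1/2}
&=\Big(\sum_{a,b}|RC_{ab}RM^{1/2}|^2\Big)^{1/2}\\
&\leq\big(\|RM^{1/2}\|^2+\|R\|\,\|RM\|\big)|J|\leq\frac{5}{4t}|J|.
\end{align*}
This proves (\ref{Jhat}).

Lemma 3 now gives
$$\sum_i\frac{m_i^2}{(t+m_i)^2}\leq\sum_i\frac{m_i}{t(t+m_i)}+10\,(N\log N)^{1/2}\,t^{-3/2}|J|.$$
If $m_i\geq4$, the $i$-th term on the right is at most half of the $i$-th term on the left. If $m_i<4$, it is at most $4/t^2$. So
$$\sum_{m_i\geq4}\frac{m_i^2}{(t+m_i)^2}\leq\frac{8N}{t^2}+20\,(N\log N)^{1/2}\,t^{-3/2}|J|.$$
Integrate over $t\geq t_0$, where $t_0\geq20$. As $m^2/(t_0+m)\geq m-t_0$, we obtain
$$m_1+\cdots+m_k\leq kt_0+\frac{8N}{t_0}+40\Big(\frac{N\log N}{t_0}\Big)^{1/2}|J|.$$
The same holds for the $m'_i$. Note that $8N/t_0\leq4N\log N\,(n/t_0)^{1/2}$. By Proposition 1 and (\ref{S}),
$$\lambda_1+\cdots+\lambda_k\leq\frac2n\Big(kt_0+375\,N\log N\,(n/t_0)^{1/2}\Big).$$
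Take $t_0=20n(K/k)^{2/3}$, which is at least $20$ because $k\leq N/2$. The right hand side becomes
$$2\Big(20+\frac{375}{\sqrt{20}}\Big)k^{1/3}K^{2/3}\leq210\,k^{1/3}K^{2/3}.\qquad\Box$$

\section{Proof of Theorem 3}

By Proposition 2, $V^\sigma$ underlies a polarized variation. We use a cusp to limit the length of its Hodge filtration.

\medskip
{\bf Lemma 4} {\it If $X$ has a cusp, there is an integer $j$ such that the Hodge filtration of $V^\sigma$ satisfies $F^{j}=V^\sigma$ and $F^{j+2}=0$.}

\medskip
{\it Proof of Lemma 4}. Let $U$ be the fiber of $V^\sigma$. The stabilizer $\Gamma_\infty$ of a cusp is a lattice in a Heisenberg group. So its Zariski closure in $SL_{n+1}({\bf C})$ is the unipotent radical of the stabilizer of a flag consisting of a line and a hyperplane. This property is preserved by $\sigma$. Let $U_1\subset U_2\subset U$ be the resulting line and hyperplane. Then $\Gamma_\infty$ acts trivially on $U_2/U_1$, and its fixed vectors in $U_2$ are exactly those of $U_1$. A generator of the center of $\Gamma_\infty$ acts as $e^T$, where $T$ has image $U_1$ and kernel $U_2$. The flag is therefore the weight filtration of $T$.

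Write the ball as $\{{\rm Im}\,\tau>|z|^2\}$, with that generator acting by $\tau\mapsto\tau+1$. Let $F(z)$ be the limit filtration of Proposition 3. The group $\Gamma_\infty$ acts on $z\in{\bf C}^{n-1}$ by translations, and $F(z)$ is equivariant up to factors $e^{cT}$. These factors act trivially on $U_2$, so $F(z)\cap U_2$ is equivariant.

Let $j$ be the Hodge level of the line $U_1$, so that $U_1\subset F^j(z)$ and $U_1\cap F^{j+1}(z)=0$. Since $T$ has type $(-1,-1)$, the line $U/U_2$ has level $j+1$. The first level is upper semicontinuous in $z$ and the second is lower semicontinuous, so $j$ is constant. It follows that $F^{j+2}(z)$ lies in $U_2$ and meets $U_1$ only in $0$.

The polarized variation $U_2/U_1$ on ${\bf C}^{n-1}$ is constant, because period maps decrease distances. So $F^{j+2}(z)$ projects isomorphically onto a fixed subspace of $U_2/U_1$. Lift a fixed vector of that subspace to a section of $F^{j+2}(z)$. The derivatives of this section lie in $U_1$, and by transversality they lie in $F^{j+1}(z)$. Hence they vanish, and $F^{j+2}$ is a constant, $\Gamma_\infty$-invariant subspace. For $u\in F^{j+2}$ and $\gamma\in\Gamma_\infty$ we get $\gamma u-u\in F^{j+2}\cap U_1=0$. Thus $u$ is fixed by $\Gamma_\infty$, so $u\in U_1$ and $u=0$.

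We have shown that $F^{j+2}=0$. In the dual variation the distinguished line has level $-j-1$, and the same argument shows that the annihilator of $F^j$ is zero. The limit filtration has the same ranks as the Hodge filtration, so the lemma follows. $\Box$

\medskip
{\it Proof of Theorem 3}. By Lemma 4, $V^\sigma$ has weight one after a shift of the indices. It is not unitary, since its monodromy contains a non-trivial unipotent element. So $p,q\geq1$ and $N=n+1$. Then $r\leq n$ and $K\leq\frac32\log(n+1)$. The two estimates follow from Theorem 2 and the equality in Theorem 1. $\Box$

\bigskip
{\bf References}

\medskip
[1] H. Araki and S. Yamagami, An inequality for Hilbert--Schmidt norm, {\it Comm. Math. Phys.} {\bf 81} (1981), 89-96

[2] B. Bakker and J. Tsimerman, The Kodaira dimension of complex hyperbolic manifolds with cusps, {\it Compositio Math.} {\bf 154} (2018), 549-564

[3] G. Baldi and E. Ullmo, Special subvarieties of non-arithmetic ball quotients and Hodge theory, {\it Annals of Math.} {\bf 197} (2023), 159-220

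[4] A. Barchielli and M. Gregoratti, {\it Quantum trajectories and measurements in continuous time,} Lecture Notes in Physics 782, Springer, 2009

[5] M. Burger and A. Iozzi, Bounded differential forms, generalized Milnor--Wood inequality and an application to deformation rigidity, {\it Geom. Dedicata} {\bf 125} (2007), 1-23

[6] M. Costantini, D. Greb and C. Tamborini, Arakelov inequalities and characterization of totally geodesic ball quotients in ${\cal A}_g$, arXiv:2609.37023

[7] R. Eldan, Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation, {\it Probab. Theory Related Fields} {\bf 176} (2020), 737-755

[8] G. Forni, Deviation of ergodic averages for area-preserving flows on surfaces of higher genus, {\it Annals of Math.} {\bf 155} (2002), 1-103

[9] M. P. Gaffney, A special Stokes's theorem for complete Riemannian manifolds, {\it Annals of Math.} {\bf 60} (1954), 140-145

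[10] J.-M. Hwang, On the volumes of complex hyperbolic manifolds with cusps, {\it Internat. J. Math.} {\bf 15} (2004), 567-572

[11] A. Kappes and M. M\"oller, Lyapunov spectrum of ball quotients with applications to commensurability questions, {\it Duke Math. J.} {\bf 165} (2016), 1-66

[12] V. Koziarz and J. Maubon, Maximal representations of uniform complex hyperbolic lattices, {\it Annals of Math.} {\bf 185} (2017), 493-540

[13] T. Mochizuki, Kobayashi--Hitchin correspondence for tame harmonic bundles and an application, {\it Ast\'erisque} {\bf 309} (2006)

[14] D. Ostrev and T. Vidick, Entanglement of approximate quantum strategies in XOR games, {\it Quantum Inf. Comput.} {\bf 18} (2018), 617-631

[15] W. Schmid, Variation of Hodge structure: the singularities of the period mapping, {\it Invent. math.} {\bf 22} (1973), 211-319

[16] C. Simpson, Higgs bundles and local systems, {\it Publ. Math. IH\'ES} {\bf 75} (1992), 5-95

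[17] Y.-T. Siu, The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds, {\it Annals of Math.} {\bf 112} (1980), 73-111

[18] E. Viehweg and K. Zuo, Arakelov inequalities and the uniformization of certain rigid Shimura varieties, {\it J. Differential Geom.} {\bf 77} (2007), 291-352

\end{document}
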